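\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fexp}{F_{\exp}}

\begin{document}

\title{\Large A 0.566 Guarantee for Online Bipartite Matching\\ with Arbitrary Stochastic Rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider vertex-weighted online bipartite matching with stochastic rewards, with no assumption on the success probabilities. The best competitive ratio known for this problem is $0.531$ (Udwani, 2026). We improve it to $\gamma=0.5661\ldots$, the root of $\gamma+\gamma^2+\gamma^4+\gamma^8+\cdots=1$. The algorithm is Perturbed Greedy with a new perturbation: each weight is multiplied by $\gamma^{2^k}$ with probability $\gamma^{2^k}$. The proof is a backward induction that bounds the effect of one additional resource on the rest of the run. It also gives a guarantee that tends to the optimal $(1-1/e)$ as the smallest edge probability tends to $1$. The new perturbation is $\gamma$ competitive for fractional Adwords with unknown budgets as well, where the previous guarantee was $0.522$. Finally, we show that there is little room left for Perturbed Greedy. No perturbation makes it $0.6$ competitive, and with the usual exponential perturbation it is at most $0.572$ competitive. Whether a different algorithm attains $(1-1/e)$ remains open.
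\end{abstract}

\section{Introduction}
An instance of online matching with stochastic rewards consists of a set $I$ of \emph{resources} with weights $r_i>0$, known at the start, and a sequence of \emph{arrivals} $t=1,\dots,m$. Arrival $t$ reveals a success probability $p_{it}$ for each resource, with $p_{it}=0$ for a missing edge. It must then be matched at once to at most one available resource. A match of $t$ to $i$ succeeds with probability $p_{it}$, independently of everything else. A success earns $r_i$ and uses up $i$. After a failure $i$ stays available, but $t$ is lost.

We compare with the best \emph{non-anticipative} offline algorithm. This benchmark knows the instance and may process the arrivals in any adaptive order. It matches each arrival at most once and learns the outcome of a match only by making it. An online algorithm is $\Gamma$ competitive if its expected reward is at least $\Gamma$ times that of the benchmark on every instance.

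\textbf{Previous work:} When all edges have probability $1$, the optimal ratio is $(1-1/e)$. It is attained by Ranking for identical weights \cite{KVV90} and by Perturbed Greedy for general weights \cite{AGKM11}. Mehta and Panigrahi \cite{MP12} introduced stochastic rewards, for which the greedy algorithm is $0.5$ competitive \cite{GNR14,MWZ15}. For a long time, better guarantees required one of two assumptions. If the probabilities are decomposable ($p_{it}=p_ip_t$ on every edge), then Perturbed Greedy is $(1-1/e)$ competitive. This was shown by Goyal and Udwani \cite{GU23}. Udwani \cite{Udw24} reproved it by a reduction to deterministic rewards and extended it to rewards that are correlated over time. If the probabilities are vanishingly small, a line of work \cite{MP12,MWZ15,HZ20,GU23} reached $0.596$. In that regime, \cite{HJS23} obtain $0.611$ for identical weights against a benchmark that must follow the arrival order.

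The closest work is the recent paper of Udwani \cite{Udw26}, the first to beat $0.5$ for arbitrary probabilities. It shows that Perturbed Greedy, with numerically optimized perturbations, is $0.531$ competitive for general weights, $0.561$ competitive when the weights are within a factor of two, and $0.591$ competitive for identical weights. On the negative side, Perturbed Greedy is at most $0.624$ competitive with the exponential perturbation \cite{Udw24}, and at most $(1-1/e-0.0003)$ competitive with any perturbation \cite{Udw26}. Both bounds come from instances of Liang et al.\ \cite{LTX23} for Adwords with unknown budgets. For that problem the best guarantee is $0.522$ \cite{Udw25}.

\begin{algorithm}
\caption{Perturbed Greedy with perturbation distribution $F$}\label{pg}
\begin{algorithmic}[1]
\State For each $i\in I$, draw $y_i\sim F$ independently and set $w_i=r_iy_i$
\For{$t=1,\dots,m$}
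\State \textbf{match} $t$ to an available resource $i$ with the largest \emph{offer} $p_{it}w_i$
\State \textbf{if} the match succeeds \textbf{then} mark $i$ unavailable
\EndFor
\end{algorithmic}
\end{algorithm}

\textbf{Our contributions:} Let $\gamma$ be the root in $(0,1)$ of $\sum_{k\ge0}\gamma^{2^k}=1$, so that $0.5661<\gamma<0.5662$. Let $F^*$ be the distribution that takes the value $\gamma^{2^k}$ with probability $\gamma^{2^k}$, for $k=0,1,2,\dots$. Our main result is that Algorithm \ref{pg} with $F^*$ is $\gamma$ competitive for arbitrary weights and probabilities. This more than doubles the known advantage over greedy. The guarantee extends to time correlated rewards and to fractional Adwords with unknown budgets. For the exponential perturbation, we prove a guarantee of $1-1/e-(1-p_{\min})/4$ when every edge has probability at least $p_{\min}$. We also lower the two upper bounds above to $0.572$ and $0.6$. Hence the best ratio of Perturbed Greedy lies between $0.566$ and $0.6$.

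We do not determine the optimal ratio over all online algorithms. We also do not improve the guarantees of $0.591$ for identical weights and $0.596$ for vanishing probabilities.

Our analysis splits each reward between the resource and the arrival as in \cite{DJK13,GU23}, and compares the runs with and without a resource $i$. The difficulty, identified in \cite{GU23} and studied in \cite{Udw26}, is that a failed match to $i$ spares another resource. That resource may later outbid $i$, which spares a third resource, and so on. As in \cite{Udw25,Udw26}, we use the fact that outbidding $i$ raises the share of the arrival. The new ingredient is that we never follow these chains on a sample path. We show instead that, in expectation, a spare resource $k$ can inflate the shortfall of $i$ by a factor of at most $1/(1-w_k/w_i)$, apart from what it adds to the shares of the arrivals (Lemma \ref{key}). The chance that $i$ succeeds in the match that spared $k$ pays for this factor.

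\section{Preliminaries}
We write $a_+=\max\{a,0\}$, and $\alg_F$ for the expected reward of Algorithm \ref{pg}. Ties are broken by a fixed order on $I$. Thus, a resource chosen from a set of available resources is also chosen from every subset that contains it. A match with probability $0$ has no effect, so we allow it. We say that $i$ is \emph{sold} if some match to $i$ succeeds. The \emph{exponential perturbation} $\Fexp$ is the law of $1-e^{U-1}$ for $U$ uniform on $[0,1]$. It has density $1/(1-y)$ on $(0,1-1/e]$ and mean $1/e$.

\smallskip
\textbf{The benchmark:} Fix a non-anticipative offline algorithm, and let $x_{it}$ be the probability that it matches $t$ to $i$, successfully or not. Then $\sum_ix_{it}\le1$ for every $t$, and its expected reward is $\sum_{i,t}r_ip_{it}x_{it}$. We use $\opt$ for the largest such reward.

Call a vector $z\in[0,1]^m$ \emph{sequential for $i$} if the arrivals can be listed as $t_1,\dots,t_m$ so that $z_{t_1}\ge\dots\ge z_{t_m}$ and, with the convention $z_{t_{m+1}}=0$,
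\begin{equation}\label{seq}
\sum_{l<k}p_{it_l}z_{t_l}\le1-z_{t_k}\qquad\text{for }k=1,\dots,m+1.
\end{equation}
The next observation is in the spirit of the configuration LP of \cite{HJS23}.

\begin{lemma}\label{mix}
For every $i$, the vector $(x_{it})_{t}$ is a convex combination of vectors that are sequential for $i$.
\end{lemma}
\begin{proof}
Sample the outcomes of all edges in advance. Condition on the outcomes of the edges not incident on $i$ and on the internal randomness of the offline algorithm. Let $t_1,\dots,t_K$ be the arrivals that it matches to $i$, in order, if all these matches fail. The true run agrees with this one until $i$ is sold. So $t_k$ is matched to $i$ with conditional probability $z_{t_k}=\prod_{l<k}(1-p_{it_l})$. Every other arrival has $z_t=0$, and we list these last. Now \eqref{seq} follows from $\sum_{l<k}p_{it_l}z_{t_l}=1-\prod_{l<k}(1-p_{it_l})$ for $k\le K+1$. Removing the conditioning proves the claim.
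\end{proof}

\textbf{Splitting the reward:} In a run of Algorithm \ref{pg}, let $\lambda_t$ be the winning offer at $t$, or $0$ if no resource is available. Let $\theta_i=r_i(1-y_i)\,\one\{i\text{ is sold}\}$. A match of $t$ to $j$ succeeds with probability $p_{jt}$, so $\E\sum_t\lambda_t=\E\sum_jw_j\one\{j\text{ is sold}\}$. Therefore,
\begin{equation}\label{split}
\alg_F=\sum_i\E[\theta_i]+\sum_t\E[\lambda_t]\ \ge\ \sum_i\Big(\E[\theta_i]+\sum_tx_{it}\E[\lambda_t]\Big).
\end{equation}

\section{Main Results}
For $p\in[0,1]$, $y\in(0,1]$ and $v\ge0$, define
\[
\psi_p(y,v)=\begin{cases}\min\Big\{1-y,\ \dfrac{y-v}{y-pv}\Big\}&\text{if }v<y,\\[2mm]0&\text{if }v\ge y,\end{cases}
\qquad\qquad
\Gamma_F(p)=\inf_{v\ge0}\Big\{v+\E_{y\sim F}[\psi_p(y,v)]\Big\}.
\]
Both are nondecreasing in $p$.

\begin{theorem}\label{meta}
Let $F$ be a distribution on $(0,1]$. For every instance and every non-anticipative offline algorithm,
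\[
\alg_F\ \ge\ \sum_{i,t}\Gamma_F(p_{it})\,r_ip_{it}x_{it}.
\]
\end{theorem}

We prove the theorem in Sections \ref{sec:one} and \ref{sec:proof}, after drawing two consequences.

\begin{corollary}\label{main}
Perturbed Greedy with $F^*$ is $\gamma$ competitive for arbitrary weights and probabilities.
\end{corollary}
\begin{proof}
It suffices to show that $\Gamma_{F^*}(0)\ge\gamma$. Observe that
\begin{equation}\label{length}
y\,\psi_0(y,v)=\min\{y-y^2,(y-v)_+\}=\int_{y^2}^{y}\one\{s\ge v\}\,ds.
\end{equation}
Each atom $y$ of $F^*$ has probability $y$, and the intervals $(y^2,y]$ of the atoms partition $(0,\gamma]$. Hence $\E[\psi_0(y,v)]=(\gamma-v)_+$ for every $v\ge0$.
\end{proof}

\textbf{Remark:} No distribution has $\Gamma_F(0)>\gamma$. To see this, let $L(s)=\sum_{k\ge0}s^{2^k}$, and draw $v\in[0,\gamma]$ with distribution function $L'(s)/L'(\gamma)$. Then $\E[v]=\gamma-1/L'(\gamma)$. By \eqref{length} and the identity $L(y)-L(y^2)=y$, we have $\E_v[\psi_0(y,v)]\le1/L'(\gamma)$ for every $y$.

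\begin{corollary}\label{large}
If every edge has probability at least $p$, then Perturbed Greedy with $\Fexp$ is $\big(1-\frac1e-\frac{1-p}4\big)$ competitive.
\end{corollary}
\begin{proof}
For all $v\ge0$ we have $v+\E[(1-y)\one\{y>v\}]\ge1-1/e$. It remains to bound the loss from replacing $(1-y)\one\{y>v\}$ by $\psi_p(y,v)$. Let $q=1-p$. There is no loss unless $q>0$ and $0<v<1-1/e$. For $y>v$, let $\xi(y)=1-\frac{y-v}{y-pv}=\frac{qv}{y-pv}\le1$. The loss is
\[
\int_v^{1-1/e}\frac{(\xi(y)-y)_+}{1-y}\,dy\ \le\ \int_v^{\infty}\frac{(\xi(y)-v)_+}{1-v}\,dy\ =\ qv\Big(\frac{\ln(1/v)}{1-v}-1\Big)\ \le\ q(\sqrt v-v)\ \le\ \frac q4 .
\]
The first inequality holds because $(\xi-s)/(1-s)$ is nonincreasing in $s<1$ for fixed $\xi\le1$. The second uses $\ln(1/v)\le(1-v)/\sqrt v$.
\end{proof}

\subsection{The Effect of One More Resource}\label{sec:one}
Throughout this section, fix the perturbed weights $(w_j)_{j\in I}$, a resource $i$, and a vector $z\in[0,1]^m$. Expectations are over the outcomes of matches. We measure offers in units of $w_i$. With $\omega_j=w_j/w_i$, resource $j$ offers $p_{jt}\omega_j$ at $t$. In particular, $i$ offers $p_t:=p_{it}$. For a competing offer $o\ge0$, define
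\[
\phi_t(o)=\frac{1-p_t}{1-o}\quad\text{if }o<p_t,\qquad\qquad\phi_t(o)=1\quad\text{if }o\ge p_t.
\]
Note that $\phi_t(o)\in[0,1]$, and that $(1-o)\phi_t(o)=1-\max\{p_t,o\}$.

Call a function $H:[0,1]^m\to[0,\infty)$ \emph{admissible} if it has the following property. For every $t$ and all values of the other coordinates, $H$ as a function of its $t$-th coordinate $\xi$ has the form $(A\xi-B)_+$, with $A\in\mathbb R$ and $0\le B\le z_t$. Fix an admissible $H$. With the other coordinates held fixed, we have
\begin{equation}\label{adm}
z_to'-(1-o')\,H\big|_{\xi=\phi_t(o')}\ \le\ z_to-(1-o)\,H\big|_{\xi=\phi_t(o)}\qquad\text{for }0\le o'\le o\le1.
\end{equation}
Indeed, $(1-o)H|_{\xi=\phi_t(o)}=\big(A(1-\max\{p_t,o\})-B(1-o)\big)_+$. This is zero if $A\le0$. If $A>0$, it grows with $o$ at rate at most $B\le z_t$.

For $S\subseteq I\setminus\{i\}$, run the algorithm on arrivals $t,\dots,m$, starting with exactly the resources in $S$ available. Let $o_s$ be the winning offer at arrival $s$, or $0$ if there is none. For $a\in[0,1]^{t-1}$, define
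\[
N_t(S)=\E\sum_{s\ge t}z_so_s,\qquad\qquad h_t(S,a)=\E\,H\big(a,\phi_t(o_t),\dots,\phi_m(o_m)\big).
\]
Thus $N_{m+1}(S)=0$ and $h_{m+1}(S,a)=H(a)$. Suppose that $t$ is matched to $j\in S$, and let $q=p_{jt}$ and $a'=(a,\phi_t(q\omega_j))$. Writing $S-j$ for $S\setminus\{j\}$, we have
\begin{equation}\label{rec}
\begin{aligned}
N_t(S)&=z_tq\omega_j+(1-q)N_{t+1}(S)+qN_{t+1}(S-j),\\
h_t(S,a)&=(1-q)h_{t+1}(S,a')+qh_{t+1}(S-j,a').
\end{aligned}
\end{equation}
For $S=\emptyset$, the same equations hold with $q=0$. We first record a known monotonicity property \cite{GU23} in this notation.

\begin{lemma}\label{mono}
For all $t$ and all $k\in S$, we have $N_t(S)\ge N_t(S-k)$.
\end{lemma}
\begin{proof}
We use backward induction on $t$. If the choice from $S$ at $t$ is some $j\ne k$, then $j$ is also the choice from $S-k$, and the claim follows from \eqref{rec}. Suppose that the choice is $k$, with offer $o$. Then \eqref{rec} and the induction hypothesis give $N_t(S)\ge z_to+N_{t+1}(S-k)$. No offer in $S-k$ exceeds $o$, so they also give $N_t(S-k)\le z_to+N_{t+1}(S-k)$.
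\end{proof}

\begin{lemma}\label{key}
Let $S\subseteq I\setminus\{i\}$ and $a\in[0,1]^{t-1}$.
\begin{enumerate}
\item[(a)] For $t\le m+1$ and $k\in S$,
\[
N_t(S)-(1-\omega_k)\,h_t(S,a)\ \ge\ N_t(S-k)-h_t(S-k,a).
\]
\item[(b)] For $t\le m$, if $o\in[0,1]$ and no offer in $S$ at arrival $t$ exceeds $o$, then
\[
N_t(S)-h_t(S,a)\ \le\ z_to+N_{t+1}(S)-(1-o)\,h_{t+1}\big(S,(a,\phi_t(o))\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds at $t=m+1$ because $H\ge0$. Assume that (a) holds at $t+1$ for all sets and all vectors. We prove (b) and then (a) at $t$.

For (b), let $j$ be the choice from $S$, and let $q=p_{jt}$, $o'=q\omega_j\le o$ and $a'=(a,\phi_t(o'))$. (If $S$ is empty, let $q=o'=0$.) By \eqref{rec}, and by (a) at $t+1$ with $k=j$,
\begin{align*}
N_t(S)-h_t(S,a)&\le z_to'+(1-q)\big[N_{t+1}(S)-h_{t+1}(S,a')\big]+q\big[N_{t+1}(S)-(1-\omega_j)h_{t+1}(S,a')\big]\\
&=z_to'+N_{t+1}(S)-(1-o')\,h_{t+1}(S,a').
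\end{align*}
Now apply \eqref{adm} on each sample path of the run that starts from $S$ at $t+1$, and take expectations. This gives (b).

For (a), if $\omega_k>1$, the claim follows from Lemma \ref{mono} and $h\ge0$. So let $\omega_k\le1$. If the choice from $S$ is some $j\ne k$, then $j$ is also the choice from $S-k$. Both sides then expand by \eqref{rec} with the same $q$ and $a'$, and we apply the induction hypothesis to $S$ and to $S-j$. Finally, suppose that the choice is $k$. Let $q=p_{kt}$, $o=q\omega_k\le1$ and $a'=(a,\phi_t(o))$. Then
\begin{align*}
N_t(S)-(1-\omega_k)h_t(S,a)
&=z_to+(1-q)\big[N_{t+1}(S)-(1-\omega_k)h_{t+1}(S,a')\big]\\
&\qquad+q\big[N_{t+1}(S-k)-(1-\omega_k)h_{t+1}(S-k,a')\big]\\
&\ge z_to+N_{t+1}(S-k)-(1-o)\,h_{t+1}(S-k,a')\\
&\ge N_t(S-k)-h_t(S-k,a).
\end{align*}
The first inequality uses the induction hypothesis and $(1-q)+q(1-\omega_k)=1-o$. The second is (b) for the set $S-k$.
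\end{proof}

We now put $i$ back. Fix a constant $c\le H(1,\dots,1)$. Run the algorithm on arrivals $t,\dots,m$ starting with $S\cup\{i\}$ available, and let $\hat o_s$ be the winning offer at $s$. Define
\[
D_t(S)=c\,\Pr[i\text{ is sold}]+\E\sum_{s\ge t}z_s\hat o_s .
\]

\begin{lemma}\label{compare}
For all $t$ and all $S\subseteq I\setminus\{i\}$, we have $D_t(S)\ge c+N_t(S)-h_t(S,\one)$, where $\one$ is the all-ones vector of length $t-1$.
\end{lemma}
\begin{proof}
We use backward induction. At $t=m+1$, the claim is $0\ge c-H(1,\dots,1)$. Suppose that the choice from $S\cup\{i\}$ at $t$ is some $j\ne i$, and let $q=p_{jt}$. Then $j$ is also the choice from $S$. Its offer is at least $p_t$, so $\phi_t(q\omega_j)=1$. Since
\[
D_t(S)=z_tq\omega_j+(1-q)D_{t+1}(S)+qD_{t+1}(S-j),
\]
the claim follows from the induction hypothesis and \eqref{rec}. If the choice is $i$, then
\begin{align*}
D_t(S)&=z_tp_t+p_t\big[c+N_{t+1}(S)\big]+(1-p_t)D_{t+1}(S)\\
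&\ge c+z_tp_t+N_{t+1}(S)-(1-p_t)\,h_{t+1}(S,\one).
\end{align*}
No offer in $S$ exceeds $p_t$, and $\phi_t(p_t)=1$. So Lemma \ref{key}(b) with $o=p_t$ completes the proof.
\end{proof}

\textbf{Remark:} Take $z=0$, $c=1$, and let $H$ be the product of its coordinates. Lemma \ref{compare} then says that $\Pr[i\text{ is not sold}]\le\E\prod_t\phi_t(o_t)$, where the offers $o_t$ come from the run \emph{without} $i$. If $p_t=1$, then $\phi_t(o_t)=0$ whenever $o_t<1$. For such an edge we recover, in expectation, the threshold property behind the analysis of deterministic rewards, whatever the other probabilities are.

\subsection{Proof of Theorem \ref{meta}}\label{sec:proof}
We keep the notation above. Now let $z$ be sequential for $i$, with list $t_1,\dots,t_m$, and let $c=(1-y_i)/y_i\ge0$. For $\xi\in[0,1]^m$, define
\[
\Phi_0=0,\qquad\Phi_k=(1-\xi_{t_k})(c+z_{t_k})+\xi_{t_k}\Phi_{k-1}\quad(1\le k\le m),\qquad H(\xi)=(c-\Phi_m)_+ .
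\]

\begin{lemma}\label{choice}
The function $H$ is admissible, $H(1,\dots,1)=c$, and for all $\xi\in[0,1]^m$,
\[
c-H(\xi)\ \ge\ \sum_tz_t\min\big\{cp_t,\ (1+c)(1-\xi_t)\big\}.
\]
\end{lemma}
\begin{proof}
If $\xi=\one$, then $\Phi_m=0$ and $H(\xi)=c$. Next, $\Phi_m$ is affine in each coordinate $\xi_{t_k}$. At $\xi_{t_k}=0$ we have $\Phi_k=c+z_{t_k}$. Each later step takes a convex combination with a number $c+z_{t_l}\in[c,c+z_{t_k}]$, so $\Phi_m\in[c,c+z_{t_k}]$. Hence $c-\Phi_m=A\xi_{t_k}-B$ with $0\le B\le z_{t_k}$, and $H$ is admissible.

Let $R_k$ be the sum of the terms on the right-hand side for $t_1,\dots,t_k$. By \eqref{seq}, we have $R_{k-1}\le c(1-z_{t_k})$ for all $k$, and $R_m\le c$. We claim that $\Phi_k\ge R_k$. This is clear for $k=0$, and by induction,
\[
\Phi_k\ \ge\ R_{k-1}+(1-\xi_{t_k})(c+z_{t_k}-R_{k-1})\ \ge\ R_{k-1}+(1-\xi_{t_k})(1+c)z_{t_k}\ \ge\ R_k.
\]
Therefore, $c-H(\xi)=\min\{c,\Phi_m\}\ge R_m$.
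\end{proof}

\begin{proof}[Proof of Theorem \ref{meta}]
Fix $i$, a vector $z$ that is sequential for $i$, and $y=(y_j)_{j\in I}$. Let $u_t=w_io_t$ be the winning offer at $t$, in the original units, in the run on the instance without $i$. Apply Lemma \ref{compare} with $t=1$ and $S=I\setminus\{i\}$, bound $c-H$ by Lemma \ref{choice}, and multiply by $w_i=r_iy_i$. Since $cy_i=1-y_i$ and $(1+c)y_i=1$, we get
\[
\E\Big[\theta_i+\sum_tz_t\lambda_t\ \Big|\ y\Big]\ \ge\ \sum_tz_t\,\E\Big[u_t+r_i\min\big\{(1-y_i)p_t,\ 1-\phi_t(o_t)\big\}\ \Big|\ y\Big].
\]
The terms with $p_t=0$ are nonnegative, and we drop them. For $p_t>0$, let $v_t=u_t/(r_ip_t)$, so that $o_t=p_tv_t/y_i$. If $v_t<y_i$, then
\[
1-\phi_t(o_t)=\frac{p_t-o_t}{1-o_t}=p_t\,\frac{y_i-v_t}{y_i-p_tv_t},
\]
and otherwise $1-\phi_t(o_t)=0$. So the expression inside the expectation on the right equals $r_ip_t\big(v_t+\psi_{p_t}(y_i,v_t)\big)$. The run without $i$ does not depend on $y_i$, so $v_t$ is independent of $y_i$. Taking the expectation over $y$ gives
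\[
\E[\theta_i]+\sum_tz_t\E[\lambda_t]\ \ge\ \sum_t\Gamma_F(p_{it})\,r_ip_{it}z_t .
\]
This inequality is affine in $z$. By Lemma \ref{mix}, it also holds for $z_t=x_{it}$. Summing over $i$ and using \eqref{split} proves the theorem.
\end{proof}

\subsection{Correlated Rewards and Unknown Budgets}
\textbf{Time correlated rewards:} Suppose that edge $(i,t)$ succeeds if and only if $s_t=1$ and an independent coin of bias $q_{it}$ comes up heads. The vector $s\in\{0,1\}^m$ has an arbitrary joint distribution, and the online algorithm sees only the marginals $p_{it}=\Pr[s_t=1]\,q_{it}$. This model was introduced in \cite{Udw24} for $q_{it}=q_i$, and the reduction given there applies to any $q_{it}$.

\begin{corollary}
For time correlated rewards, Perturbed Greedy with $F^*$ is $\gamma$ competitive, even if the benchmark knows $s$.
\end{corollary}
\begin{proof}
Condition on $s$. Arrivals with $s_t=0$ have no effect on any algorithm. At the other arrivals, the common factor $\Pr[s_t=1]$ does not change the order of the offers. So Corollary \ref{main} applies to the instance with arrivals $\{t:s_t=1\}$ and probabilities $q_{it}$.
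\end{proof}

\textbf{Fractional Adwords with unknown budgets:} Here arrival $t$ is divisible and is processed during the time interval $[t-1,t)$. At a time $s$ in this interval, resource $i$ bids $b_{is}=b_{it}$. Serving $i$ earns reward and spends its budget $B_i$ at rate $b_{is}$. The algorithm learns $B_i$ only when it runs out. An offline solution chooses rates $x_{is}\ge0$ with $\sum_ix_{is}\le1$ and $\int b_{is}x_{is}\,ds\le B_i$. At each time, Perturbed Greedy serves the resource with budget left that has the largest offer $b_{is}y_i$.

\begin{theorem}\label{adwords}
Perturbed Greedy with $F^*$ is $\gamma$ competitive for fractional Adwords with unknown budgets.
\end{theorem}
\begin{proof}
Fix $y$ and $i$. Let $\lambda_s$ and $u_s$ be the winning offers at time $s$ in the runs with and without $i$. Let $e_j$ be the total spending of $j$ in the run with $i$, and let $\theta_j=(1-y_j)e_j$. The total reward is $\sum_j\theta_j+\int\lambda_s\,ds$.

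We first compare the two runs as in \cite{Udw25}. At all times, each $j\ne i$ has spent no more in the run with $i$ than in the run without it. Indeed, while this holds, a resource $j\ne i$ that is served in the run with $i$ is either served or exhausted in the other run. The claim follows by induction over the finitely many intervals on which both runs keep their choices. Consequently $\lambda_s\ge u_s$ for all $s$. Moreover, $\int\lambda_s\,ds=\sum_jy_je_j$, and the analogous identity holds without $i$. So $\int(\lambda_s-u_s)\,ds\le y_ie_i$.

If $i$ runs out of budget, then $\theta_i\ge(1-y_i)\int b_{is}x_{is}\,ds$. Otherwise $\lambda_s\ge y_ib_{is}$ for all $s$. In that case, let $\Delta=\int x_{is}(y_ib_{is}-u_s)_+\,ds$. Then $\Delta\le\int x_{is}(\lambda_s-u_s)\,ds\le y_ie_i$, so
\[
\theta_i+\int x_{is}(\lambda_s-u_s)\,ds\ \ge\ \frac{1-y_i}{y_i}\Delta+\Delta\ =\ \frac{\Delta}{y_i}.
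\]
In both cases, with $v_s=u_s/b_{is}$,
\[
\theta_i+\int x_{is}\lambda_s\,ds\ \ge\ \int_{b_{is}>0}x_{is}b_{is}\big(v_s+\psi_0(y_i,v_s)\big)\,ds.
\]
Since $v_s$ does not depend on $y_i$, the right-hand side has expectation at least $\gamma\int b_{is}x_{is}\,ds$. Summing over $i$ completes the proof.
\end{proof}

\subsection{Upper Bounds for Perturbed Greedy}
\begin{theorem}\label{upper}
For vertex-weighted online matching with stochastic rewards, Perturbed Greedy with $\Fexp$ is at most $0.572$ competitive. There is no distribution $F$ on $[0,1]$ for which Perturbed Greedy is $0.6$ competitive.
\end{theorem}

The instances of \cite{LTX23,Udw24} place one resource of effectively unlimited capacity next to many resources of unit weight. We replace the latter by resources with geometrically decreasing weights. The resulting instance can be analyzed for every $F$.

\begin{lemma}\label{instance}
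Let $F$ be a distribution on $[0,1]$ with mean $\mu>0$. For $v>0$, let $Q(v)=\E\big[(1-v/y)\one\{y>v\}\big]$. The competitive ratio of Perturbed Greedy with $F$ is at most
\[
\frac{v+\mu\,Q(v)}{v+\mu}.
\]
\end{lemma}
\begin{proof}
Fix $\rho\in(0,1)$, integers $K$ and $n$, and a small $\epsilon>0$. For $k\ge0$, let $\pi_k=\Pr[y>\rho^{k+1}]$, which is nondecreasing in $k$. Let $\pi_k=0$ for $k<0$, and let $P_K=\sum_{k=0}^K\rho^k\pi_k$.

\emph{The instance.} For each $j=0,\dots,K$, there are $n$ \emph{light} resources of weight $\rho^j$. Let $W$ be their total weight. There is also one \emph{heavy} resource of weight $1/\epsilon$. Every arrival has an edge of probability $1$ to every light resource. The arrivals begin with batches $k=0,\dots,K$. Batch $k$ has $\lceil n\pi_k\rceil$ arrivals, each with an edge of probability $\epsilon b_k$ to the heavy resource, where $b_k=\rho^k/v$. After the batches come $n(K+1)$ arrivals with no edge to the heavy resource. The benchmark can try the batches on the heavy resource and use the final arrivals for the light ones. For small enough $\epsilon$, this gives $\opt\ge W+nP_K/v-1$.

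\emph{The algorithm.} For $k\le K$, let $n_k$ be the number of light resources whose perturbed weight lies in $(\rho^{k+1},\rho^k]$. A light resource of weight $\rho^j$ is counted exactly when $j\le k$ and its multiplier lies in $(\rho^{k-j+1},\rho^{k-j}]$. So $\E[n_k]=n\pi_k$. For fixed $K$, the deviation $\delta=\sum_k|n_k-n\pi_k|$ has expectation $O(\sqrt n)$.

Let $y_0$ be the multiplier of the heavy resource, and let $d$ be the least positive integer with $\rho^{d-1}y_0\le v$. In batch $k$, the heavy resource offers $\rho^ky_0/v\le\rho^{k-d+1}$. It therefore loses to any available resource that is counted in some $n_l$ with $l\le k-d$. Let $M_k$ be the number of arrivals in batches $0,\dots,k$ that are matched to light resources, with $M_{-1}=0$. We claim that
\[
M_k\ \ge\ n\sum_{l\le k-d}\pi_l-\delta .
\]
If all of batch $k$ goes to light resources, then $M_k\ge M_{k-1}+n\pi_{k-d}$, and the claim follows by induction. Otherwise, all the resources counted in $n_l$ for $l\le k-d$ have been sold, and the claim is immediate. Since $b_k$ is decreasing, summation by parts gives
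\[
\sum_{k=0}^Kb_k(M_k-M_{k-1})\ \ge\ n\sum_{k=0}^Kb_k\pi_{k-d}-\frac\delta v\ =\ \frac{n\rho^dP_{K-d}-\delta}{v}.
\]
A match to the heavy resource in batch $k$ earns $b_k$ in expectation, and the light resources earn at most $W$ in total. Hence
\[
\alg_F\ \le\ W+\frac nv\Big(P_K-\E\big[\rho^dP_{K-d}\big]\Big)+O(\sqrt n).
\]

\emph{The limit.} Let $n\to\infty$ and then $K\to\infty$, noting that $d$ is bounded. With $P=\lim_KP_K$, the competitive ratio is at most
\[
\frac{v+(1-\rho)P\;\E[1-\rho^d]}{v+(1-\rho)P}.
\]
Comparing with $\mu=\int_0^1\Pr[y>s]\,ds$ shows that $\mu\le(1-\rho)P\le\mu/\rho$. By the minimality of $d$, we have $\rho^d\ge\rho^2v/y_0$ if $y_0>v$, and $\rho^d=\rho$ otherwise. Letting $\rho\to1$ proves the lemma.
\end{proof}

For general $F$ we also need a constraint from deterministic rewards. It is the case $\beta=1$ of an inequality that Liang et al.\ prove for the fractional counterpart of Perturbed Greedy, combined with their reduction between the two algorithms.

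\begin{lemma}[{\cite[Section 3]{LTX23}}]\label{liang}
Let $F$ be the law of $f(U)$, where $U$ is uniform on $[0,1]$ and $f:[0,1]\to[0,1]$ is nonincreasing and right continuous. Let $\mu$ be its mean. If Perturbed Greedy with $F$ is $\Gamma$ competitive for vertex-weighted matching with deterministic rewards, then
\[
(1-\Gamma)f(\alpha)\ \ge\ \big(1-(1-\Gamma)e^\alpha\big)\,\mu\qquad\text{for all }\alpha\in[0,1].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{upper}]
For $\Fexp$ we have $\mu=1/e$ and, for $v<1-1/e$,
\[
Q(v)=\int_v^{1-1/e}\frac{y-v}{y(1-y)}\,dy=(1-v)\big(1+\ln(1-v)\big)+v\ln\frac{v}{1-1/e}.
\]
Thus $Q(0.35)<0.1632$, and Lemma \ref{instance} with $v=0.35$ gives a ratio below $0.572$.

Next, suppose that some $F$ is $0.6$ competitive. Then $\mu>0$, since otherwise the algorithm is deterministic and at most $0.5$ competitive. Let $Y=0.4\,y/\mu$, so that $\E[Y]=0.4$. By Lemma \ref{liang}, $Y$ stochastically dominates $1-0.4e^U$. Hence
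\[
\E\big[\min\{Y,0.27\}\big]\ \ge\ \int_0^{0.27}\ln\frac{1-s}{0.4}\,ds\ =\ 0.27\ln2.5-0.73\ln0.73-0.27\ >\ 0.207 .
\]
Let $V=0.36/0.93$ and $X=(1-V/Y)\one\{Y>V\}$. Lemma \ref{instance} with $v=\mu V/0.4$ rearranges to $\E[X]\ge0.6-V$. We also have $Y\ge\min\{Y,0.27\}+0.93X$ pointwise. This is clear for $Y\le V$. For $Y>V$, it follows from $Y-0.93X=Y+0.36/Y-0.93\ge1.2-0.93$. Taking expectations,
\[
0.4=\E[Y]\ >\ 0.207+0.93\,(0.6-V)\ =\ 0.405,
\]
a contradiction.
\end{proof}

\section{Conclusion}
We showed that Perturbed Greedy with a discrete perturbation is $0.566$ competitive for vertex-weighted online matching with arbitrary stochastic rewards, and that no perturbation reaches $0.6$. The loss in our analysis vanishes on the edges of probability $1$ that the benchmark uses. It is largest on edges of small probability, and these are also the edges behind our hard instance.

The main open question is whether some online algorithm is $(1-1/e)$ competitive for arbitrary probabilities. By Theorem \ref{upper}, even a ratio of $0.6$ requires more than a fixed i.i.d.\ perturbation of the weights. One natural option is to let the perturbation of a resource change with its failed matches. Lemma \ref{key} does not cover such algorithms, because it relies on each resource having only two states.

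\begin{thebibliography}{AGKM11}
\bibitem[AGKM11]{AGKM11} G.~Aggarwal, G.~Goel, C.~Karande, and A.~Mehta. Online vertex-weighted bipartite matching and single-bid budgeted allocations. In \emph{SODA}, 2011.
\bibitem[DJK13]{DJK13} N.~R. Devanur, K.~Jain, and R.~D. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. In \emph{SODA}, 2013.
\bibitem[GNR14]{GNR14} N.~Golrezaei, H.~Nazerzadeh, and P.~Rusmevichientong. Real-time optimization of personalized assortments. \emph{Management Science}, 2014.
\bibitem[GU23]{GU23} V.~Goyal and R.~Udwani. Online matching with stochastic rewards: Optimal competitive ratio via path-based formulation. \emph{Operations Research}, 2023.
\bibitem[HJS+23]{HJS23} Z.~Huang, H.~Jiang, A.~Shen, J.~Song, Z.~Wu, and Q.~Zhang. Online matching with stochastic rewards: Advanced analyses using configuration linear programs. arXiv:2309.10289, 2023.
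\bibitem[HZ20]{HZ20} Z.~Huang and Q.~Zhang. Online primal dual meets online matching with stochastic rewards: Configuration LP to the rescue. In \emph{STOC}, 2020.
\bibitem[KVV90]{KVV90} R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.
\bibitem[LTX+23]{LTX23} J.~Liang, Z.~G. Tang, Y.~E. Xu, Y.~Zhang, and R.~Zhou. On the perturbation function of Ranking and Balance for weighted online bipartite matching. In \emph{ESA}, 2023. arXiv:2210.10370.
\bibitem[MP12]{MP12} A.~Mehta and D.~Panigrahi. Online matching with stochastic rewards. In \emph{FOCS}, 2012.
\bibitem[MWZ15]{MWZ15} A.~Mehta, B.~Waggoner, and M.~Zadimoghaddam. Online stochastic matching with unequal probabilities. In \emph{SODA}, 2015.
\bibitem[Udw24]{Udw24} R.~Udwani. When stochastic rewards reduce to deterministic rewards in online bipartite matching. In \emph{SOSA}, 2024. arXiv:2308.09767.
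\bibitem[Udw25]{Udw25} R.~Udwani. Adwords with unknown budgets and beyond. \emph{Management Science}, 2025. arXiv:2110.00504.
\bibitem[Udw26]{Udw26} R.~Udwani. Online matching with arbitrary stochastic rewards. arXiv:2611.03598, 2026.
\end{thebibliography}

\end{document}
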